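\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\age}{\Delta}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\vbar}{\bar{\mathbf{v}}}
\newcommand{\piv}{\boldsymbol{\pi}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Pm}{\mathbf{P}}

\begin{document}
\title{The Age of Information as a Refresh Time:\\ Short Proofs for Multiple Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yates and Kaul found the average Age of Information (AoI) of Poisson sources that share a memoryless last-come first-served server, with preemption either in service or only in waiting. Their proof rests on a general theorem about stochastic hybrid systems (SHS). We give a direct proof. The stationary age is distributed as the refresh time, which is the wait from a fixed instant until some update generated after that instant is delivered. Each of the two age formulas is then a sum of a few mean waiting times. No second moments, correlations or age balance equations are needed. We also give a short, separate proof of the SHS theorem that uses no extended generator, Dynkin formula or Perron--Frobenius eigenvector.
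\end{abstract}

\section{Introduction}
A monitor that follows a remote sensor knows only what was written in the last report to reach it. If the freshest report available at time $t$ was generated at time $u(t)$, the monitor's information has \emph{age} $\age(t)=t-u(t)$. When several sensors share a transmitter, each one's reports can be delayed or displaced by those of the others. The long-run average of the age measures the combined effect.

The age is defined by looking into the past, and this makes it awkward to compute. The update held by the monitor is one that survived the queue. Its delay is thus biased, and it may be correlated with the time until the next delivery. Analyses usually compute these correlations, or else carry the ages of the queued updates as extra state variables.

This paper looks forward instead. Fix an instant, and ask how long it will be until the monitor receives an update generated after that instant. In steady state, this \emph{refresh time} has the same distribution as the age. Its mean is much easier to find, because the timestamps and sources of the updates already in the queue do not matter. Only their number does.

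\subsection{Prior Work and Related Methods}
Single-source last-come first-served (LCFS) queues were analyzed in \cite{KYG,CCE}. Yates and Kaul \cite{YK} treated multiple sources. For preemption in service they give a calculation of areas under the age sawtooth, as well as three SHS derivations. For preemption only in waiting they solve six linear equations supplied by their SHS theorem. That theorem is in turn derived from Dynkin's formula for hybrid systems \cite{Hespanha} and a Perron--Frobenius argument. It has become a standard tool \cite{Survey}, and was extended to higher moments in \cite{YatesNet}.

Other routes to AoI include transform analysis of the multi-source preemptive M/G/1/1 queue \cite{NT}, a formula for the age distribution in terms of delay and peak age \cite{IMTT}, Palm and Markov-renewal calculations for small buffers \cite{KKZ}, and absorbing Markov chains that follow one cycle of the age \cite{AG}. These methods handle models more general than ours in various directions. They work with cycles tied to individual updates, which must then be converted into time averages. A refresh time starts at a fixed instant and needs no such conversion.

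Our ingredients have precedents. Champati, Al-Zubaidy and Gross \cite{CAG}, studying periodic updates, express a large age as the late departure of the first update generated after a fixed time. Identity \eqref{eq:dual} below is that observation, stated so as to allow losses. A related first-passage description of age in gossip networks is due to Maranzatto and Michelen \cite{MM}. The geometric number of idle/busy rounds in Section~\ref{sec:S} appears in \cite{YK}, where the second moment of their total length is also required. Our SHS proof combines uniformization \cite{Jensen} with the textbook positive-vector test for stability \cite{BP}. Mean stability of positive jump systems with resets is studied more generally in \cite{OM}. What we contribute is the resulting short derivations, which we have not found in the literature.

\subsection{Paper Overview}
Sources $1,\ldots,N$ generate updates as independent Poisson processes of rates $\lambda_i>0$. They share one server with exponential service times of rate $\mu$. Write
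\[
\lambda=\sum_i\lambda_i,\qquad \rho_i=\lambda_i/\mu,\qquad \rho=\lambda/\mu .
\]
Under LCFS-S, an arrival takes over the server, and any update that was in service is discarded. Under LCFS-W, service is never interrupted. An arrival that finds the server busy takes the single waiting place, and any previous occupant of that place is discarded. Neither rule looks at the source of an update.

Let $\age_i(t)$ be the age of source $i$ at the monitor. We show that, from any initial state, the two usual definitions of its average agree:
\begin{equation}\label{eq:avg}
\age_i=\lim_{T\to\infty}\frac1T\int_0^T\age_i(t)\,dt=\lim_{t\to\infty}\E[\age_i(t)],
\end{equation}
where the first limit holds almost surely. The main result of \cite{YK} for these queues is the following.

\begin{theorem}[{\cite[Theorem~2]{YK}}]\label{thm:LCFS}
For all positive loads $\rho_1,\ldots,\rho_N$, both limits in \eqref{eq:avg} exist, and
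\begin{itemize}
\item[(a)] under LCFS-S,
\[
\age_i=\frac{1+\rho}{\mu\rho_i};
\]
\item[(b)] under LCFS-W,
\[
\age_i=\frac1\mu\left[\alpha_W(\rho)+\Bigl(1+\frac{\rho^2}{1+\rho}\Bigr)\frac1{\rho_i}\right],
\qquad
\alpha_W(\rho)=\frac{(1+\rho+\rho^2)^2+2\rho^3}{(1+\rho+\rho^2)(1+\rho)^2}.
\]
\end{itemize}
\end{theorem}

Section~\ref{sec:avg} contains the whole proof of Theorem~\ref{thm:LCFS}. Although the SHS theorem \cite[Theorem~4]{YK} is no longer needed for this purpose, it is useful in its own right. Section~\ref{sec:SHS} states and proves it, independently of Section~\ref{sec:avg}. Section~\ref{sec:concl} concludes.

The first-come first-served (FCFS) formula \cite[Theorem~1]{YK} is false as stated for multiple sources, and was corrected in \cite{MLC,KY}. The Appendix derives the corrected formula from the refresh time.

\subsection{Notation}
Vectors are rows, and inequalities between vectors or matrices hold entry by entry. The all-ones vector is $\mathbf{1}$, the identity matrix is $\Id$, and $\ind{\cdot}$ is the indicator of an event.

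\section{Time-Average Age Analysis}\label{sec:avg}
We drive the queue by two independent Poisson processes. \emph{Arrivals} have rate $\lambda$, and each is independently labeled as source $i$ with probability $\theta=\rho_i/\rho$. \emph{Ticks} have rate $\mu$, and each delivers the update in service, if there is one. The occupancy $q(t)$ is the number of updates in the system.

Call an update \emph{new} if it is generated after time $0$. The \emph{refresh time} $H$ is the first time at which a new source $i$ update is delivered, when $q(0)$ has the stationary distribution $\bar{\piv}$ of the occupancy.

\begin{lemma}\label{lem:refresh}
In either LCFS queue, the stationary age of source $i$ is distributed as $H$. If $\E[H]<\infty$, then both limits in \eqref{eq:avg} equal $\E[H]$.
\end{lemma}

\begin{IEEEproof}
Let the arrivals and ticks run over the whole real line. Two ticks with no arrival between them leave the system empty, whatever it held before. Such pairs occur at arbitrarily early times, so the past input determines the state of the queue, and an age $\age^*(t)$, at every time $t$. This construction commutes with time shifts. Hence $\age^*$ is stationary and ergodic, as the Poisson input is. Also, $q(0)$ is stationary and independent of the future input.

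At a time $x>0$, the age is at least $x$ exactly when no new source $i$ update has been delivered:
\begin{equation}\label{eq:dual}
\{\age^*(x)\ge x\}=\{H>x\}.
\end{equation}
By stationarity, $\Prob[\age^*(0)\ge x]=\Prob[H>x]$ for all $x>0$, which is the first claim. Birkhoff's theorem says that the time average of an integrable stationary ergodic process converges almost surely to its mean. So the time average of $\age^*$ is $\E[H]$.

Now start a second queue at time $0$ from any state, with the same input. Both queues are empty after the first pair of consecutive ticks, and their ages agree from the next source $i$ delivery onward. The time $\tau$ of that delivery has finite mean, because the wait for the pair does and $\E[H\mid q(0)=0]\le\E[H]/\bar\pi_0$. Ages grow at most at unit rate, so
\[
|\age_i(t)-\age^*(t)|\le\bigl(\age_i(0)+\age^*(0)+\tau\bigr)\ind{t<\tau}.
\]
Thus $\age_i$ has the same time average as $\age^*$, and $\E[\age_i(t)]\to\E[H]$ by dominated convergence.
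\end{IEEEproof}

Let $D_k$ be the time of the $k$th delivery of a new update from any source. The labels affect neither which updates are delivered nor when. Therefore
\begin{equation}\label{eq:geom}
H=D_K,\qquad\text{where $K$ is geometric with mean $1/\theta$ and independent of $(D_k)_{k\ge1}$.}
\end{equation}
It remains to find $\E[D_k]$. We choose the unit of time so that $\mu=1$ and $\lambda=\rho$. The result is multiplied by $1/\mu$ to return to the original units.

\subsection{LCFS With Preemption In Service}\label{sec:S}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:LCFS}(a)]
Whatever the state at time $0$, a new update is first delivered after we wait for an arrival and then for a tick. This takes mean time $1/\rho+1$ and leaves the system empty, whereupon the same round repeats. So $\E[D_k]=k(1/\rho+1)$, and \eqref{eq:geom} gives
\[
\E[H]=\frac{\rho}{\rho_i}\Bigl(\frac1\rho+1\Bigr)=\frac{1+\rho}{\rho_i}.
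\]
Lemma~\ref{lem:refresh} completes the proof.
\end{IEEEproof}

\subsection{LCFS With Preemption Only In Waiting}\label{sec:W}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:LCFS}(b)]
The occupancy is a birth--death chain on $\{0,1,2\}$, so
\[
\bar{\piv}=[\,1\ \ \rho\ \ \rho^2\,]/\sigma,\qquad \sigma=1+\rho+\rho^2 .
\]
From occupancy $1$, the next service starts as soon as both an arrival and a tick have occurred. This wait is the maximum of two independent exponential times, and its mean is
\[
c=\frac1\rho+1-\frac1{1+\rho}=\frac{\sigma}{\rho(1+\rho)}.
\]
Every service starts at occupancy $1$. Hence $c$ is also the mean time between successive service starts.

Let $g_q$ be the mean time until a new update first enters service, given $q(0)=q$. Then
\[
g_0=\frac1\rho,\qquad g_1=c,\qquad g_2=1+\frac{c}{1+\rho}.
\]
To see the last value, note that from occupancy $2$ a service starts at the first tick. The update that it serves is new unless no arrival preceded that tick. This exception has probability $1/(1+\rho)$, and costs a further mean time $c$.

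After a new update has entered service, all later ones served are new. Each service ends in a delivery after mean time $1$. Thus $\E[D_k]=\sum_q\bar\pi_qg_q+(k-1)c+1$, and \eqref{eq:geom} gives
\begin{equation}\label{eq:W}
\E[H]=\frac{c}{\theta}+1+\sum_{q=0}^2\bar\pi_q(g_q-c).
\end{equation}
The first term is
\[
\frac c\theta=\frac{\sigma}{(1+\rho)\rho_i}=\Bigl(1+\frac{\rho^2}{1+\rho}\Bigr)\frac1{\rho_i}.
\]
The differences $g_q-c$ are $-\rho/(1+\rho)$, $0$ and $\rho/(1+\rho)^2$. Since $\sigma(1+\rho)^2=\sigma^2+\rho+\rho^2+\rho^3$, the rest of \eqref{eq:W} is
\[
1+\frac{\rho^3-\rho-\rho^2}{\sigma(1+\rho)^2}=\frac{\sigma^2+2\rho^3}{\sigma(1+\rho)^2}=\alpha_W(\rho).
\]
Lemma~\ref{lem:refresh} completes the proof.
\end{IEEEproof}

Equation \eqref{eq:W} also explains the form of the answer. The term $c/\theta$ is the mean time between source $i$ deliveries. The remainder $\alpha_W(\rho)$ involves no labels, which is why it is the same for every source.

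\section{Stochastic Hybrid Systems for AoI Analysis}\label{sec:SHS}
\subsection{The Model and the Balance Equations}
An age SHS, as set up in \cite{YK}, has a discrete state $q(t)\in\{0,\ldots,m\}$ and a continuous state $\xv(t)=[x_0(t)\ \cdots\ x_n(t)]\ge0$. The coordinate $x_0$ is the age at the monitor. There are finitely many transitions $l$, and self-transitions and parallel transitions are allowed. Transition $l$ occurs at rate $\lambda^{(l)}$ in state $q_l$. It moves the discrete state to $q'_l$ and replaces $\xv$ by $\xv\Am_l$. The matrices $\Am_l$ are binary in \cite{YK}; we need only $\Am_l\ge0$.

Let $d_q>0$ be the total rate of the transitions that start in $q$. The chain $q(t)$ is ergodic, so its distribution $\piv(t)$ converges to a stationary distribution $\bar{\piv}>0$. We assume that $\xv(0)$ has finite mean.

Between transitions, $\dot{\xv}=\bv_{q(t)}$, where $\bv_q\in\{0,1\}^{n+1}$. Coordinate $j$ is \emph{relevant} in state $q$ if $[\bv_q]_j=1$. As in \cite{YK}, an irrelevant coordinate is cleared on entry to the state:\footnote{This standing convention of \cite{YK} cannot be dropped. Take one state with $\bv_0=[1\ 0]$ and one rate $1$ transition $[x_0\ x_1]\mapsto[x_1\ x_1]$. Then $[1+a\ \ a]$ solves \eqref{eq:balance} for every $a\ge0$.}
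\begin{equation}\label{eq:irrelevant}
\text{if $[\bv_q]_j=0$ and $q'_l=q$, then column $j$ of $\Am_l$ is zero.}
\end{equation}

Put $\vv_q(t)=\E[\xv(t)\ind{q(t)=q}]$ and $\vv(t)=[\vv_0(t)\ \cdots\ \vv_m(t)]$. Define $\Bm$ by $\piv\Bm=[\pi_0\bv_0\ \cdots\ \pi_m\bv_m]$, and let $\Mm$ be the matrix with blocks
\[
\Mm_{qr}=\sum_{l:\,q_l=q,\ q'_l=r}\lambda^{(l)}\Am_l-\ind{q=r}\,d_q\Id .
\]

\begin{theorem}[{\cite[Theorem~4]{YK}}]\label{thm:SHS}
Suppose that $\vbar=[\vbar_0\ \cdots\ \vbar_m]\ge0$ solves the balance equations
\begin{equation}\label{eq:balance}
d_q\vbar_q=\bar\pi_q\bv_q+\sum_{l:\,q'_l=q}\lambda^{(l)}\vbar_{q_l}\Am_l,\qquad q=0,\ldots,m,
\end{equation}
that is, $\vbar\Mm=-\bar{\piv}\Bm$. Then the differential equation $\dot{\vv}=\bar{\piv}\Bm+\vv\Mm$ is exponentially stable. Moreover, $\vv(t)\to\vbar$ from any initial condition, and so the average age is
\[
\age=\lim_{t\to\infty}\E[x_0(t)]=\sum_{q}\bar v_{q0}.
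\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:SHS}}
We again look forward from a fixed instant, this time following the age accrued at that instant through the later resets. Let $\Phi(s,t)$ be the product, in time order, of the matrices $\Am_l$ of the transitions in $(s,t]$. Since the resets are linear,
\begin{equation}\label{eq:path}
\xv(t)=\xv(0)\Phi(0,t)+\int_0^t\bv_{q(s)}\Phi(s,t)\,ds .
\end{equation}

\emph{The mean of $\Phi$.} Let $\gamma=\max_qd_q$, and add to each state $q$ a self-transition with rate $\gamma-d_q$ and reset $\Id$. This does not change $q(t)$ or $\xv(t)$. Transitions now occur at the points of a rate $\gamma$ Poisson process that is independent of the sequence of transitions taken.

Block $(q,r)$ of the non-negative matrix $\Pm=\Id+\Mm/\gamma$ is the mean reset matrix of one step from $q$, on the event that the step ends in $r$. By the Markov property, $\Pm^k$ plays the same role for $k$ steps. Averaging over the Poisson number of steps,
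\begin{equation}\label{eq:exp}
\E\bigl[\Phi(0,t)\ind{q(t)=r}\bigm|q(0)=q\bigr]
=\sum_{k\ge0}e^{-\gamma t}\frac{(\gamma t)^k}{k!}[\Pm^k]_{qr}=[e^{t\Mm}]_{qr}.
\end{equation}
In particular, $e^{t\Mm}\ge0$. Multiply \eqref{eq:path} by $\ind{q(t)=r}$ and take expectations. All terms are non-negative, and the Markov property with \eqref{eq:exp} gives
\begin{equation}\label{eq:mean}
\vv(t)=\vv(0)e^{t\Mm}+\int_0^t\piv(t-s)\Bm e^{s\Mm}\,ds .
\end{equation}

\emph{Decay.} Let $\wv=\vbar+\delta\mathbf{1}$ with $\delta>0$, so that $\wv>0$. If $j$ is relevant in state $q$, then $[\wv\Mm]_{qj}=-\bar\pi_q+\delta[\mathbf{1}\Mm]_{qj}$, which is negative for small $\delta$. If it is irrelevant, then $[\wv\Mm]_{qj}=-d_qw_{qj}<0$ by \eqref{eq:irrelevant}. We can thus fix $\delta,\epsilon>0$ with $\wv\Mm\le-\epsilon\wv$. Then
\[
\frac{d}{dt}\bigl(e^{\epsilon t}\wv e^{t\Mm}\bigr)=e^{\epsilon t}(\wv\Mm+\epsilon\wv)e^{t\Mm}\le0,
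\]
and so $\wv e^{t\Mm}\le e^{-\epsilon t}\wv$. As $\wv>0$ and $e^{t\Mm}\ge0$, every entry of $e^{t\Mm}$ is $O(e^{-\epsilon t})$. This is the stability claim. Dominated convergence in \eqref{eq:mean} now yields
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\vv(t)=\int_0^\infty\bar{\piv}\Bm e^{s\Mm}\,ds=-\vbar\int_0^\infty\Mm e^{s\Mm}\,ds=\vbar ,
\end{equation}
which completes the proof.\hfill$\blacksquare$

Although \cite{YK} proves only convergence of the mean, the almost sure time average follows as well. Run the transitions in stationarity on the whole line, and put $\xv^*(t)=\int_{-\infty}^t\bv_{q(s)}\Phi(s,t)\,ds$. This process is stationary and ergodic, with mean $\sum_q\vbar_q$ by \eqref{eq:exp} and \eqref{eq:limit}. By \eqref{eq:path}, $\xv(t)-\xv^*(t)=(\xv(0)-\xv^*(0))\Phi(0,t)$. The integral $\int_0^\infty\Phi(0,t)\,dt$ has finite mean and so is almost surely finite. Birkhoff's theorem therefore shows that the time average of $x_0$ is $\sum_q\bar v_{q0}$. Since $\bar{\piv}>0$, this holds for every starting state.

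\section{Conclusion}\label{sec:concl}
In the queues considered here, the average age is the mean time until a new update gets through. For LCFS-S this time is a geometric number of arrival-then-tick rounds. For LCFS-W it is a geometric number of service cycles, corrected for the initial occupancy. Following age forward through the resets also gives the SHS theorem, whose stability claim reduces to one vector inequality. Identity \eqref{eq:dual} makes no reference to the service discipline, so the same approach can be tried in any stationary system whose first-passage times are accessible.

\appendix[The First-Come First-Served Queue]
Write $\rho_{-i}=\rho-\rho_i$. The following formula is due to \cite{MLC,KY}. Like its M/GI/1 extension in \cite{IT}, our derivation examines the queue fed by the other sources at an exponential time.

\begin{theorem}\label{thm:FCFS}
Let $\rho<1$, and let $z$ be the unique root in $(0,1)$ of $\rho_{-i}z^2-(1+\rho)z+1=0$. In the FCFS queue, both limits in \eqref{eq:avg} equal
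\[
\age_i=\frac1\mu\left[\frac1{1-\rho}+\frac{\rho_{-i}}{\rho_i}+\frac{(1-\rho)z}{(1-z)(1-\rho z)}\right].
\]
\end{theorem}

\begin{IEEEproof}
The polynomial is convex, and equals $1$ at $0$ and $-\rho_i$ at $1$, so $z$ is well defined.

The proof of Lemma~\ref{lem:refresh} applies with two changes. First, the stationary occupancy $q(t)$ is the supremum over $s\le t$ of arrivals minus ticks in $(s,t]$ \cite{Loynes}. As $\rho<1$, it is finite and vanishes at arbitrarily early times. Second, two queues with the same input are both empty when the longer one first empties, and this takes finite mean time.

Take $\mu=1$. The first new source $i$ update arrives at an exponential time $Y$ of rate $\rho_i$. If it finds $Q$ updates ahead of it, then
\[
\E[H]=1/\rho_i+\E[Q]+1 .
\]
Before $Y$, the occupancy is a birth--death chain with rates $\rho_{-i}$ and $1$. This chain is independent of $Y$ and starts from $\bar\pi_k=(1-\rho)\rho^k$. The mean time that it spends in state $k$ before $Y$ is $\Prob[Q=k]/\rho_i$. For $f$ with bounded increments, summing the jumps of $f(q(t))$ before $Y$ therefore gives
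\[
\rho_i\E[f(Q)-f(q(0))]=\E\bigl[\rho_{-i}\bigl(f(Q+1)-f(Q)\bigr)+\ind{Q>0}\bigl(f(Q-1)-f(Q)\bigr)\bigr].
\]
Put $p=\Prob[Q=0]$. The choice $f(k)=k$ gives
\[
\E[Q]=\frac{\rho}{1-\rho}+\frac{\rho_{-i}-1+p}{\rho_i}.
\]
For $f(k)=z^k$, the terms in $\E[z^Q]$ cancel, because $\rho_{-i}(z-1)+1/z-1=\rho_i$. What remains is
\[
\rho_i\,\frac{1-\rho}{1-\rho z}=p\,\frac{1-z}{z}.
\]
Substituting $p$ into $\E[Q]$, and $\E[Q]$ into $\E[H]$, gives the claim.
\end{IEEEproof}

For example, with $\mu=1$ and $\rho_1=\rho_2=1/4$, Theorem~\ref{thm:FCFS} gives $(9+\sqrt5)/2\approx5.618$. The formula of \cite[Theorem~1]{YK} gives $151/27\approx5.593$.

\end{document}
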